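\documentclass[12pt]{article}
\usepackage{amsmath,amsfonts,amsthm,amssymb}
\usepackage{fullpage}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{remark}
\newtheorem*{remark}{Remark}

\newcommand{\R}{{\mathbb R}}
\newcommand{\Z}{{\mathbb Z}}
\newcommand{\Q}{{\mathbb Q}}
\newcommand{\Gn}{{\mathfrak n}}
\newcommand{\CC}{{\mathcal C}}
\newcommand{\vol}{\operatorname{vol}}

\title{\textbf{Deciding whether a polytope tiles with a lattice, with multiplicity}}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We study the problem of recognizing the polytopes, convex or not, whose translates by some lattice cover almost every point of $\R^d$ the same number of times. Neither the lattice nor the multiplicity is given. We prove that, up to commensurability, the lattices that work for a given polytope form finitely many orbits of unipotent groups. We deduce an algorithm, polynomial in each fixed dimension, that decides whether a polytope with algebraic vertices has such a lattice, and finds one if it does. This was previously known for convex polygons. We also prove that for $d\ge3$ no condition on the individual belts, of the kind found by Venkov and McMullen, can characterize the convex polytopes that tile with multiplicity.
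\end{abstract}

\section{Introduction}

Let $P\subset\R^d$ be a polytope and let $\Lambda$ be a discrete multiset of vectors. We say that $P$ {\bf $k$-tiles} with $\Lambda$ if almost every point lies in exactly $k$ of the translates $P+\lambda$, $\lambda\in\Lambda$. We say that $P$ {\bf multi-tiles} if this happens for some $k\geq1$. If $\Lambda$ can be taken to be a lattice, then $P$ is a {\bf lattice multi-tile}.

For convex $P$ and $k=1$ there is a finite test, due to Venkov \cite{Ven} and McMullen \cite{McM}. The polytope and its facets must be centrally symmetric, and each belt must have $4$ or $6$ facets. Gravin, Robins and Shiryaev \cite{GRS} proved that the two symmetry conditions are necessary for every $k$, and that they suffice for rational polytopes. Their first open question asks what should replace the belt condition. Their sixth asks for the least multiplicity of a given polytope.

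When the lattice is \emph{given}, a criterion was found by Bolle \cite{Bol} for convex polygons, and by Lev and Liu \cite{LL} for all polytopes in all dimensions. To recognize a lattice multi-tile, however, one has to search a continuum of lattices, with no bound on the multiplicity. Liu \cite{Liu} removed the unknown lattice from Bolle's criterion, and Kolountzakis \cite{Kol} gave a polynomial time algorithm for convex polygons. Both arguments are planar, and both build the lattice out of the edges and the vectors that join opposite edges. We know of no corresponding result for $d\geq3$.

Here we solve the recognition problem in every dimension, without convexity. Throughout, a {\bf polytope} is a finite union of $d$-simplices with disjoint interiors, and its {\bf vertices} are the vertices of these simplices. In algorithmic statements the coordinates lie in a real number field $K=\Q(\alpha)$. The number $\alpha$ is given, as part of the input, by its minimal polynomial and an isolating interval.

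Our main result is the following.

\begin{theorem}\label{thm_main}
For each fixed $d$ there is a polynomial time algorithm that decides whether a polytope $P\subset\R^d$ with vertices in $K^d$ is a lattice multi-tile. If it is, the algorithm returns a lattice $L\subset K^d$ with which $P$ multi-tiles.
\end{theorem}

By contrast, it is undecidable whether a polycube $1$-tiles $\R^3$ by translations \cite{DL}.

The algorithm rests on a structure theorem for polytopes with arbitrary real vertices. A {\bf rational structure} is the $\Q$-span $E$ of a basis of $\R^d$, which amounts to a commensurability class of lattices. We call $E$ {\bf admissible} for $P$ if $P$ multi-tiles with some lattice contained in $E$. A group of matrices is {\bf unipotent} if in some basis all of its elements are upper triangular, with ones on the diagonal.

\begin{theorem}\label{thm_orbits}
Let $P\subset\R^d$ be a polytope made of $N$ simplices. The admissible rational structures of $P$ form a union of finitely many orbits
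\[
G_1E_1\cup\dots\cup G_sE_s ,\qquad s\le (2N)^{O(d^3)},
\]
where each $G_i$ is a unipotent group. If the vertices of $P$ have coordinates in a field $K\subset\R$, then each $E_i$ can be chosen inside $K^d$.
\end{theorem}

The model for this statement is Haj\'os' theorem \cite{Haj}: the lattices that $1$-tile with the unit cube are the images of $\Z^d$ under unitriangular matrices, up to a permutation of the coordinates. Theorem \ref{thm_orbits} says that, up to commensurability, a similar description holds for every polytope and all multiplicities.

We also obtain an answer to the lattice form of the sixth question of \cite{GRS}.

\begin{corollary}\label{cor_least}
If a lattice multi-tile has algebraic vertices, then the least multiplicity of its lattice tilings is computable. For fixed $d$, this multiplicity has polynomially many digits.
\end{corollary}

Finally, we show that the belt condition has no direct analogue. A {\bf belt polygon} of a convex polytope is its projection along a face of codimension $2$. The Venkov--McMullen condition says that each belt polygon is a parallelogram or a hexagon.

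\begin{theorem}\label{thm_belts}
For every $d\geq3$ there is a zonotope in $\R^d$ that does not multi-tile with any multiset, although each of its belt polygons is affinely equivalent to a belt polygon of a convex lattice multi-tile in $\R^d$.
\end{theorem}

We stress that Theorems \ref{thm_main} and \ref{thm_orbits} concern lattices. Liu \cite{Liu} proved that a polytope which multi-tiles with a finite union of translated lattices is a lattice multi-tile, so Theorem \ref{thm_main} decides the existence of such tilings too. By \cite{GKRS}, this covers all translation sets for convex polytopes in $\R^3$ other than the two-flat zonotopes. Whether it covers all translation sets in general is the third question of \cite{GRS}, which we do not settle here.

The paper is organized as follows. Section \ref{prelim} recalls the criterion for a given lattice, in the form that we need. Section \ref{orbits} proves Theorem \ref{thm_orbits}. Section \ref{algorithm} proves Theorem \ref{thm_main} and Corollary \ref{cor_least}, and Section \ref{belts} proves Theorem \ref{thm_belts}. Section \ref{open} lists some open questions.

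\section{Definitions and preliminaries}\label{prelim}

Let $E$ be a rational structure. A linear subspace $W$ is {\bf $E$-rational} if it is spanned by $W\cap E$. This includes $W=\{0\}$.

We use the boundary operators of \cite{GRS}. A {\bf step function} on an affine subspace $A$ is a locally finite integer combination of indicator functions of convex polytopes of dimension $\dim A$. Two step functions are identified if they agree almost everywhere on $A$. For a unit vector $n$ parallel to $A$, let
\[
\partial_nF(x)=\lim_{s\downarrow0}\big(F(x-sn)-F(x+sn)\big).
\]
This is a step function on each hyperplane of $A$ orthogonal to $n$. The function $F$ is constant exactly when $\partial_nF=0$ for every $n$.

A {\bf frame} is an orthonormal sequence $\Gn=(n_1,\dots,n_j)$ with $1\le j\le d$. We put $W_\Gn=\{n_1,\dots,n_j\}^\perp$ and $\partial_\Gn=\partial_{n_j}\cdots\partial_{n_1}$. Then $\partial_\Gn F$ is a step function on each translate of $W_\Gn$. The operator $\partial_\Gn$ commutes with translations and with locally finite sums.

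Applying $\partial_\Gn$ to each simplex of $P$ gives
\begin{equation}\label{faces}
\partial_\Gn1_P=\sum_i\sigma_i1_{X_i},\qquad \sigma_i=\pm1 .
\end{equation}
Here each $X_i$ is a face of one of the simplices, and its affine hull is a translate of $W_\Gn$. The terms correspond to chains of faces with successive outer normals $\pm n_1,\dots,\pm n_j$. Thus the sum is empty for all but finitely many frames. We choose a vertex $x_i$ of each $X_i$.

We say that $E$ {\bf balances} $\Gn$ if, for every coset $C$ of the group $E+W_\Gn$,
\[
\sum_{i:\ x_i\in C}\sigma_i\vol(X_i)=0 .
\]
Volumes are taken in dimension $d-j$, and a point has volume $1$. These sums are invariants of Hadwiger type. The next lemma is a variant of the theorem of Lev and Liu \cite{LL}. We need to know that only rational subspaces have to be tested, so we include a proof.

\begin{lemma}\label{lm_balance}
A rational structure $E$ is admissible if and only if it balances every frame $\Gn$ for which $W_\Gn$ is $E$-rational.

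In that case $P$ multi-tiles with every lattice $L\subset E$ that has the following property. For each such frame, if $x_i-x_{i'}\in E+W_\Gn$, then $x_i-x_{i'}\in L+W_\Gn$.
\end{lemma}

\begin{proof}
Let $L\subset E$ be a lattice and let $F=\sum_{\lambda\in L}1_{P+\lambda}$. Fix a frame $\Gn$, put $W=W_\Gn$, and let $A$ be a translate of $W$. For each $i$ with $x_i\in A+L$, choose $\lambda_i\in L$ with $X_i+\lambda_i\subset A$. By \eqref{faces}, on $A$ we have
\begin{equation}\label{onflat}
\partial_\Gn F=\sum_{i:\ x_i\in A+L}\sigma_i\sum_{\mu\in L\cap W}1_{X_i+\lambda_i+\mu}.
\end{equation}
There are two cases.

If $W$ is $E$-rational, then $L\cap W$ is a lattice in $W$. The function \eqref{onflat} is then periodic, with mean value
\begin{equation}\label{mean}
\frac1{\det(L\cap W)}\sum_{i:\ x_i\in A+L}\sigma_i\vol(X_i).
\end{equation}

If $W$ is not $E$-rational, then $L\cap W$ spans a proper subspace of $W$. The function \eqref{onflat} is then supported within a bounded distance of a proper affine subspace of $A$. So if it is constant, it is zero.

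Suppose that $F$ is constant. Then $\partial_\Gn F=0$, so \eqref{mean} vanishes for every $A$ whenever $W$ is $E$-rational. A coset of $E+W$ is a union of cosets of $L+W$. Hence $E$ balances $\Gn$.

Conversely, suppose that $E$ balances the frames in question, and let $L$ have the stated property. Such an $L$ exists, because only finitely many vectors of $E$ are required to lie in it. Then \eqref{mean} vanishes whenever $W$ is $E$-rational. We prove that $\partial_\Gn F=0$ by downward induction on the length $j$ of $\Gn$.

For $j=d$ the subspace $A$ is a point, and the claim is the vanishing of \eqref{mean}. For $j<d$, the induction hypothesis says that $\partial_\Gn F$ has no jumps on $A$, so it is constant on $A$. In both cases above, this constant is zero.

The case $j=1$ shows that $F$ is constant. Its value $\vol(P)/\det L$ is therefore a positive integer.
\end{proof}

\section{Proof of Theorem \ref{thm_orbits}}\label{orbits}

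A {\bf condition} is a pair $(W,x)$, where $W$ is a linear subspace and $x\in\R^d$. A rational structure $E$ {\bf satisfies} $(W,x)$ if $W$ is $E$-rational and $x\in E+W$. For a finite set $\CC$ of conditions, let
\[
J(\CC)=\{A\in\operatorname{End}(\R^d):\ AW\subset W\text{ and }Ax\in W\text{ for all }(W,x)\in\CC\}.
\]
This is a linear space, and it is closed under multiplication. Let $G(\CC)$ be the set of invertible elements of $1+J(\CC)$. It consists of the invertible maps that preserve each $W$ and each $x+W$, so it is a group.

We say that $\CC$ is {\bf defined over} a field $K$ if each $x$ lies in $K^d$ and each $W$ is spanned by vectors in $K^d$.

The next lemma is the usual density argument behind the Noether--Deuring theorem.

\begin{lemma}\label{lm_transitive}
Suppose that $E$ satisfies every condition in $\CC$.
\begin{enumerate}
\item[(a)] The rational structures that satisfy $\CC$ are exactly the $gE$ with $g\in G(\CC)$.
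\item[(b)] If $\CC$ is defined over $K\subset\R$, then one of them is contained in $K^d$.
\item[(c)] The space $J(\CC)$ is spanned by maps that send $E$ into $E$.
\end{enumerate}
\end{lemma}

\begin{proof}
Each $g\in G(\CC)$ preserves $W$ and $x+W$, so $gE$ satisfies $\CC$.

For each condition, choose a basis of $W$ in $E$ and a point $e\in E\cap(x+W)$. The affine space $1+J(\CC)$ is the set of linear maps $g$ such that, for each condition,
\begin{equation}\label{affine}
gw\in W\ \text{ for the chosen basis vectors }w,\qquad ge\in x+W .
\end{equation}
Use a basis of $E$ as coordinates on the source of $g$.

Suppose that $E'$ also satisfies $\CC$, and use a basis of $E'$ on the target. Then \eqref{affine} is a linear system with rational coefficients, so its rational solutions are dense among its real solutions. The identity map is an invertible real solution. Hence there is an invertible rational solution $g$, and $gE=E'$. This proves (a). Taking $E'=E$ and passing to the homogeneous system proves (c).

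For (b), use the standard basis on the target. Now \eqref{affine} has coefficients in $K$. For the same reason it has an invertible solution $g$ over $K$, and $gE\subset K^d$.
\end{proof}

Let $\CC(P)$ be the set of all conditions $(W,x)$ such that $W$ is the direction space of a proper face of one of the simplices of $P$, and $x$ is a difference of two vertices of $P$. We allow $W=\{0\}$ and $x=0$. There are at most $2^{d+1}(d+1)^2N^3$ such conditions.

The main point is that the conditions satisfied by an admissible structure leave it no freedom except a unipotent one. The reason is that a multiplicity, being an integer, cannot vary continuously.

\begin{lemma}\label{lm_unipotent}
Let $E$ be admissible. Then there is a set $\CC\subset\CC(P)$ of at most $d^2$ conditions such that
\begin{enumerate}
\item[(a)] $E$ satisfies $\CC$;
\item[(b)] every product of $d$ elements of $J(\CC)$ is zero;
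\item[(c)] every rational structure that satisfies $\CC$ is admissible.
\end{enumerate}
\end{lemma}

\begin{proof}
Let $\CC'$ consist of all the conditions in $\CC(P)$ that $E$ satisfies, and put $J=J(\CC')$. We give the affine space $1+J$ its Lebesgue measure, which is a point mass if $J=0$. Almost every $g\in1+J$ is invertible.

\medskip\noindent
\emph{Step 1: $gE$ is admissible for almost every $g\in1+J$.}

Let $W$ be a subspace that occurs in $\CC(P)$ and is not $E$-rational. If $W$ is $gE$-rational, then $W=gW_0$ for some $E$-rational subspace $W_0$ of the same dimension. There are countably many such $W_0$. For each of them, the set
\[
\{g\in1+J:\ gW_0\subset W\}
\]
is an affine subspace of $1+J$, possibly empty, that misses the identity. It is therefore a null set. So for almost every $g$, each subspace in $\CC(P)$ that is $gE$-rational is also $E$-rational.

Fix an invertible $g$ with this property. Let $\Gn$ be a frame for which \eqref{faces} is not empty and $W=W_\Gn$ is $gE$-rational. Then $W$ is $E$-rational, so $E$ balances $\Gn$ by Lemma \ref{lm_balance}.

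If $x_i-x_{i'}\in E+W$, then $(W,x_i-x_{i'})\in\CC'$. By Lemma \ref{lm_transitive}(a), it follows that $x_i-x_{i'}\in gE+W$. So each class of indices modulo $gE+W$ is a union of classes modulo $E+W$. Therefore $gE$ balances $\Gn$, and $gE$ is admissible by Lemma \ref{lm_balance}.

\medskip\noindent
\emph{Step 2: $J$ is nilpotent.}

Fix a lattice $L_0\subset E$. Every lattice in $gE$ is contained in $\frac1m gL_0$ for some positive integer $m$. A polytope that multi-tiles with a lattice also multi-tiles with every larger lattice. By Step 1, there are therefore a single lattice $L=\frac1mL_0$ and a set $S\subset 1+J$ of positive measure such that $P$ multi-tiles with $gL$ for all $g\in S$.

For $g\in S$ the number
\[
\frac{\vol(P)}{|\det g|\,\det L}
\]
is a positive integer. So the polynomial $\det g$ takes only countably many values on $S$, and it is constant on a set of positive measure. Hence $\det g=1$ on all of $1+J$.

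For $A\in J$ we get $\det(1+sA)=1$ for all real $s$, so $A$ is nilpotent. By Wedderburn's theorem, a finite-dimensional algebra whose elements are all nilpotent is itself nilpotent. The subspaces $J^i\R^d$ therefore decrease strictly until they reach zero. This gives $J^d=0$ and $G(\CC')=1+J$.

\medskip\noindent
\emph{Step 3: $gE$ is admissible for every $g\in1+J$.}

The polytope $P$ multi-tiles with $gL$ exactly when
\[
\widehat{1_P}\big((g^{-1})^{T}\xi\big)=0\qquad\text{for every nonzero }\xi\text{ in the dual lattice }L^* .
\]
Indeed, up to a common factor these numbers are the nonconstant Fourier coefficients of $\sum_{\lambda\in gL}1_{P+\lambda}$. For fixed $\xi$, the left side is a real analytic function on $1+J$. It vanishes on $S$, so it vanishes identically.

\medskip\noindent
\emph{Step 4: few conditions suffice.}

The space $J$ is the intersection of the spaces $J(\{c\})$ over $c\in\CC'$, inside a space of dimension $d^2$. So some subset $\CC\subset\CC'$ with at most $d^2$ elements has $J(\CC)=J$. This gives (a) and (b). By Lemma \ref{lm_transitive}(a), the structures that satisfy $\CC$ form the orbit $(1+J)E$. Now (c) follows from Step 3.
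\end{proof}

\begin{proof}[Proof of Theorem \ref{thm_orbits}]
Consider the sets $\CC\subset\CC(P)$ of at most $d^2$ conditions that are satisfied by some rational structure and have properties (b) and (c) of Lemma \ref{lm_unipotent}. There are at most $(2N)^{O(d^3)}$ of them.

By Lemma \ref{lm_transitive}(a), the structures that satisfy such a set $\CC$ form one orbit of $G(\CC)=1+J(\CC)$. This group is unipotent, as one sees in a basis adapted to the chain of subspaces $J(\CC)^i\R^d$. By Lemma \ref{lm_unipotent}, the union of these orbits is exactly the set of admissible structures. The last assertion follows from Lemma \ref{lm_transitive}(b).
\end{proof}

\section{Proof of Theorem \ref{thm_main}}\label{algorithm}

It remains to find a rational structure that satisfies a given set of conditions. On its face this is a Diophantine problem, which asks for $d$ vectors whose rational span meets several given affine subspaces. In the nilpotent case we reduce it to linear algebra. Instead of looking for $E$, we look for a $\Q$-linear map that behaves like a projection onto $E$.

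Let $K\subset\R$ be a number field of degree $n$, with a $\Q$-basis $b_1=1,b_2,\dots,b_n$. Let $\pi:K\to\Q$ be the coefficient of $b_1$. For a subspace $Y\subset\R^d$ we write $Y_K=Y\cap K^d$.

Suppose that $\CC$ is defined over $K$. Consider the following requirements on a $\Q$-linear map $\varepsilon:K^d\to K^d$:
\begin{equation}\label{system}
\varepsilon(W_K)\subset W_K,\qquad
\varepsilon(b_jx)-\pi(b_j)\,x\in W_K
\qquad\big((W,x)\in\CC,\ 1\le j\le n\big).
\end{equation}
This is a system of linear equations over $\Q$, in $(dn)^2$ unknowns.

\begin{lemma}\label{lm_projection}
Suppose that some rational structure satisfies $\CC$, and that $J(\CC)^d=0$. Then \eqref{system} has a solution. For every solution $\varepsilon$, the set
\[
E'=\varepsilon^{dn}(K^d)
\]
is a rational structure that satisfies $\CC$.
\end{lemma}

\begin{proof}
By Lemma \ref{lm_transitive}(b), there is a structure $E\subset K^d$ that satisfies $\CC$. We have $K^d=\bigoplus_jb_jE$. More generally, $Y_K=\bigoplus_jb_j(Y\cap E)$ for every $E$-rational subspace $Y$. Let $\varepsilon_0$ be the projection of $K^d$ onto the summand $b_1E=E$. It preserves $Y_K$ for every $E$-rational $Y$.

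For $(W,x)\in\CC$, write $x=e+w$ with $e\in E$ and $w\in W_K$. Then
\[
\varepsilon_0(b_jx)=\pi(b_j)e+\varepsilon_0(b_jw)\equiv\pi(b_j)x \pmod{W_K}.
\]
So $\varepsilon_0$ solves \eqref{system}.

Let $\varepsilon$ be any solution, and put $T=\varepsilon-\varepsilon_0$. Then $T$ maps $W_K+Kx$ into $W_K$ for every $(W,x)\in\CC$. Let $A_j$ be the real linear map defined by
\[
A_je=T(b_je)\qquad(e\in E).
\]
We claim that $A_j$ lies in $J=J(\CC)$. If $e\in W\cap E$, then $b_je\in W_K$, so $A_je\in W$. Hence $A_jW\subset W$. If $e\in E\cap(x+W)$, then $b_je\in W_K+Kx$, so $A_je\in W$. Hence $A_jx\in W$. This proves the claim.

Put $R_i=J^i\R^d$, so that $R_0=\R^d$ and $R_d=0$. These subspaces are $E$-rational by Lemma \ref{lm_transitive}(c). An element of $(R_i)_K$ has the form $\sum_j b_je_j$ with $e_j\in R_i\cap E$, and $T$ sends it to $\sum_jA_je_j$. Therefore
\begin{equation}\label{lower}
T\big((R_i)_K\big)\subset(R_{i+1})_K .
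\end{equation}

Now let $Y$ be an $E$-rational subspace with $\varepsilon(Y_K)\subset Y_K$, and put $M=\varepsilon^{dn}(Y_K)$. We show that $M$ has dimension $\dim Y$ over $\Q$ and that it spans $Y$.

The subspaces $Y_i=Y\cap R_i$ are $E$-rational. By \eqref{lower}, $\varepsilon$ preserves each $(Y_i)_K$. It acts on each quotient $(Y_i)_K/(Y_{i+1})_K$ in the same way as $\varepsilon_0$, namely as the projection onto the image of $Y_i\cap E$.

Since $\dim_\Q Y_K\le dn$, Fitting's lemma identifies $M$ as the part of $Y_K$ on which $\varepsilon$ is invertible. Taking this part commutes with passing to invariant subspaces and to quotients. So $M\cap Y_i$ and $E\cap Y_i$ have the same image in $Y_i/Y_{i+1}$, for every $i$. This image has dimension $\dim(Y_i/Y_{i+1})$ over $\Q$, and it spans $Y_i/Y_{i+1}$. Summing over $i$ gives the assertion about $M$.

Taking $Y=\R^d$, we see that $E'$ is a rational structure. Taking $Y=W$, we see that $W$ is $E'$-rational. Finally, the case $j=1$ of \eqref{system} says that $\varepsilon x\equiv x$ modulo $W_K$. Hence $\varepsilon^{dn}x\equiv x$ modulo $W_K$, and so $x\in E'+W$.
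\end{proof}

\begin{proof}[Proof of Theorem \ref{thm_main}]
For each subset $\CC\subset\CC(P)$ with at most $d^2$ elements, we do the following.
\begin{enumerate}
\item Solve the linear system \eqref{system}. If it has no solution, go to the next subset. Otherwise pick one solution $\varepsilon$.
\item Compute a $\Q$-basis of $E'=\varepsilon^{dn}(K^d)$. If it is not a basis of $\R^d$, go to the next subset.
\item Test whether $E'$ balances every frame $\Gn$ for which $W_\Gn$ is $E'$-rational. If it does, return a lattice $L\subset E'$ as in Lemma \ref{lm_balance}, and stop.
\end{enumerate}
If no subset succeeds, we report that $P$ is not a lattice multi-tile.

By Lemma \ref{lm_balance}, $P$ multi-tiles with any lattice that is returned. Conversely, suppose that $P$ is a lattice multi-tile, and let $\CC$ be as in Lemma \ref{lm_unipotent}. By Lemma \ref{lm_projection}, the first two steps applied to $\CC$ produce a rational structure that satisfies $\CC$, whichever solution $\varepsilon$ is picked. By Lemma \ref{lm_unipotent}(c), this structure is admissible, so it passes the third step. The algorithm is therefore correct.

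We now bound the running time for fixed $d$. There are $O(N^{3d^2})$ subsets. The first two steps are linear algebra over $\Q$, with matrices of polynomial size and an exponent $dn$.

In the third step only $O(N)$ frames matter. Their vectors are positive multiples of vectors in $K^d$, and we need not normalize them. The volumes of the faces parallel to a given subspace are $K$-multiples of a common constant, and these multiples are determinants. A subspace $W$ is $E'$-rational exactly when $\dim_\Q(W_K\cap E')=\dim W$. Deciding whether $x_i-x_{i'}\in E'+W$ is a linear system over $\Q$, and solving it gives a vector of $E'\cap(x_i-x_{i'}+W)$ when there is one.

To get $L$, divide the basis of $E'$ by a common denominator of the coordinates of these polynomially many vectors. Arithmetic and sign tests in $K$ take polynomial time, so the whole algorithm does.
\end{proof}

\begin{proof}[Proof of Corollary \ref{cor_least}]
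The algorithm returns a lattice $L$ of polynomial size. So its multiplicity $k_0=\vol(P)/\det L$ has polynomially many digits. It remains to decide, for each $k\le k_0$, whether $P$ has a lattice $k$-tiling.

Let $P$ contain a ball of rational radius $r$, and suppose that $P$ $k$-tiles with a lattice $L'$. Then $\det L'=\vol(P)/k$. Every nonzero $v\in L'$ has $|v|\ge r/k$. Otherwise the $k+1$ translates of the ball by $0,v,\dots,kv$ would have a common interior point.

By Hermite's inequality, $L'$ has a basis whose vectors have computably bounded length. The determinant of this basis is fixed. So only a computable finite set of translates, indexed by integer coordinate vectors, can meet the parallelepiped spanned by the basis.

The existence of $L'$ is therefore a first-order sentence over the reals with algebraic coefficients. The sentence asks for a bounded basis of the given determinant with the following property: each point of its parallelepiped that is not on the boundary of a translated simplex lies in exactly $k$ of the translates. Such a sentence is decidable, by Tarski's theorem.
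\end{proof}

\section{Proof of Theorem \ref{thm_belts}}\label{belts}

We use the planar criterion of Liu \cite{Liu}, in the case of an odd number of generators. Let $g_1,\dots,g_m\in\R^2$ have strictly increasing arguments in $[0,\pi)$, with $m\geq3$ odd, and put
\[
\tau_j=\sum_{i>j}g_i-\sum_{i<j}g_i .
\]
The criterion says that the polygon $\sum_i[0,g_i]$ multi-tiles by translations if and only if $\tau_1,\dots,\tau_m$ generate a lattice.

\begin{proof}[Proof of Theorem \ref{thm_belts}]
Fix an irrational $\eta\in(0,\frac12)$, and let
\[
g_1=(1-\eta,0),\quad g_2=(1+\eta,1),\quad g_3=(-\eta,1),\quad g_4=(-1+\eta,1),\quad g_5=(-2-\eta,1).
\]
The arguments increase. The terms in $\eta$ cancel in every $\tau_j$, so $\tau_1,\dots,\tau_5\in\Z^2$.

Let $Z\subset\R^3$ be the zonotope generated by
\[
(g_1,0),\ \dots,\ (g_4,0),\qquad e=(g_5,1),\qquad f=(-g_5,1).
\]
For a facet of $Z$ with outer normal $n$, the translation that carries the opposite facet onto it is $t=\sum_g\operatorname{sign}\langle n,g\rangle\,g$, summed over the generators. Up to sign, these translations are as follows.
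\begin{center}
\begin{tabular}{ll}
generators parallel to the facet & $t$\\ \hline
$(g_1,0),\dots,(g_4,0)$ & $(0,0,2)$\\
$(g_j,0)$ and $e$, for $j\le4$ & $(\tau_j,-1)$\\
$(g_j,0)$ and $f$, for $j\le4$ & $(\tau_j,1)$\\
$e$ and $f$ & $(\tau_5,0)$
\end{tabular}
\end{center}
All of them lie in $\Z^3$. So the jumps of $\sum_{\lambda\in\Z^3}1_{Z+\lambda}$ cancel in pairs, and $Z$ multi-tiles with $\Z^3$.

The projection along $e$ is $(x,z)\mapsto x-zg_5$. It sends $f$ to $-2g_5$. Hence the decagon $D$ generated by $g_1,g_2,g_3,g_4,2g_5$ is a belt polygon of $Z$. For $D$, the first four vectors in Liu's criterion are
\[
\tau_j'=\tau_j+g_5\qquad(1\le j\le4).
\]
The differences $\tau_1'-\tau_2'=(2,1)$ and $\tau_2'-\tau_3'=(1,2)$ span $\Q^2$ over $\Q$, while $\tau_1'\notin\Q^2$. So these vectors do not lie in any lattice, and $D$ does not multi-tile.

Now consider the zonotope $D\times[0,1]^{d-2}$. It does not multi-tile, because a generic plane parallel to $D$ would cut a $k$-tiling of $\R^d$ in a $k$-tiling by $D$. Each of its belt polygons is affinely equivalent to $D$ or to a square. The decagon $D$ is a belt polygon of the lattice multi-tile $Z\times[0,1]^{d-3}$, and the square is a belt polygon of the cube.
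\end{proof}

\begin{remark}
It follows that for $d\ge3$ there is no affinely invariant family of polygons such that a zonotope multi-tiles exactly when all of its belt polygons belong to the family. The conditions in Lemma \ref{lm_unipotent} take the place of the belts. At most $d^2$ of them determine an orbit of admissible structures, but they may come from faces that are far apart.
\end{remark}

\section{Some open questions}\label{open}

We close with three questions that the results above leave open.

\medskip\noindent
1. \ Is every convex lattice multi-tile a multi-tile for some lattice that is commensurable with the lattice generated by $d$ of its facet translations? For $k=1$ this follows from the theorem of Venkov and McMullen. A positive answer would make the system \eqref{system} unnecessary for convex polytopes.

\medskip\noindent
2. \ Suppose that a convex polytope is not a direct sum. Are the groups in Theorem \ref{thm_orbits} trivial, so that there are only finitely many admissible structures?

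\medskip\noindent
3. \ Can the exponent of $N$ in the running time be made independent of $d$? Can the least lattice multiplicity be computed in polynomial time when $d$ is fixed?

\end{document}
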